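\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{MThm}[Thm]{Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Cons}[Thm]{Construction}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fr}{\mathfrak}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\der}{\mathrm{der}}
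\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The boundary of a Shimura variety: the weight gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a root-theoretic criterion for the degeneration of an irreducible
automorphic local system to the Baily--Borel boundary to avoid the middle
weights. Regular highest weights satisfy it, on every Shimura variety. Outside one
explicit family of singular coefficients, we determine the exact interval
of avoided weights. In particular, the interior motive exists for all
Shimura varieties of PEL type with regular coefficients.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14G35 (11F70, 11F75, 14C15, 14C30, 22E47).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Consider a \emph{Shimura variety} $M$ of neat level, its open immersion $j$ into
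the \emph{Baily--Borel compactification} $M^*$, and the closed immersion $i$ of
the boundary $\partial M^*$. An irreducible representation of the underlying group
$G$, of highest weight $\lambda$, defines a variation of Hodge structure $\CV$ on
$M$. This article is about the \emph{weights} of
\[
\CC := i^*Rj_*\CV \qquad\text{and of}\qquad
\partial H^\bullet := H^\bullet(\partial M^*,\CC) \; .
\]
We normalize them so that the complex $\CV$ is pure of weight $0$. Duality then
exchanges the weights $n$ and $1-n$.

Deciding whether a given weight is absent from $\partial H^\bullet$, or present in
it, is the application for which Wildeshaus computed the gluing data of $\CC$
\cite{W1}. The \emph{middle weights} $0$ and $1$ matter most. If $\CC$ avoids them
and $M$ is of PEL type, then interior cohomology is the realization of a functorial
Chow motive \cite{W5}, as in Scholl's construction of motives for modular forms
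\cite{Sc}. So far the problem has been treated one family at a time:
Hilbert--Blumenthal varieties \cite{W2}, Picard varieties \cite{W3,Clo}, Siegel
threefolds \cite{W4}, and Hilbert--Siegel varieties of genus two \cite{C1}. All of
these have $\BQ$-rank at most two. The introductions of \cite{C1} and \cite{W4}
point to three general questions (cmp.\ also \cite[Sect.~5]{W5}).
\begin{enumerate}
\item[(1)] Does regularity of $\lambda$ imply that the middle weights are avoided?
\item[(2)] Which condition on $\lambda$ is equivalent to their avoidance?
\item[(3)] What is the precise interval of avoided weights?
\end{enumerate}

Our answer is given by two numbers $\kappa^\flat\le\kappa$ in
$\BZ_{\ge0}\cup\{\infty\}$, computed from $\lambda$ by a finite search in the root
system (Definition~\ref{1C}). They are equal, except possibly for certain singular
$\lambda$ on groups of type $B_n$, $n\ge3$, over a field other than $\BQ$. One of
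them is zero if and only if the other is.

\medskip\noindent
\textbf{Theorem} (Main Theorems~\ref{4MT} and \ref{5MT}).
\emph{Both $\CC$ and $\partial H^\bullet$ avoid the weights
$-\kappa^\flat+1,\ldots,\kappa^\flat$. If $\kappa$ is finite, then at all
sufficiently small levels, the weights $-\kappa$ and $\kappa+1$ occur in both.}
\medskip

For the second assertion we ask that $G^{\der}$ be simply connected when
$G$ involves a unitary group of type $A$ over a non-commutative division algebra.
This only affects which finite covers of $M$ count as Shimura varieties.

For the Siegel variety of genus $g$ and $\lambda=(k_1\ge\ldots\ge k_g\ge0)$, we get
\[
\kappa^\flat=\kappa=\min(k_1-k_2,\ldots,k_{g-1}-k_g,k_g) \; .
\]
The case $g=2$ is the weight computation of \cite{W4}. In general, the answer to (1)
is yes. As for (2), suppose that $G^{\mathrm{ad}}$ is isotropic, and is the restriction
of scalars of an absolutely simple group over a totally real field $F$. Apart from
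the forms of types $A$ and $C$ that involve a non-commutative division algebra,
\emph{the middle weights occur at small level if and only if at every real place of
$F$, the weight $\lambda$ is orthogonal to a root, these roots all having the same
length.} Corollary~\ref{6A} covers all groups. Question (3) is answered except in the
family of type $B_n$ mentioned above, where we only obtain the bounds $\kappa^\flat$
and $\kappa$ (Remark~\ref{4C}). In genus two, our criterion differs from the one
stated in \cite{C1} for one family of singular weights (Example~\ref{6D}).

Let us indicate the method, and its debts. Absence of weights is a statement on
the stalks of the intersection complex: their weights must stay below the bound
given by purity, with a margin $\kappa^\flat$. The work of Looijenga--Rapoport
\cite{LR}, Goresky--Harder--MacPherson \cite{GHM}, Nair \cite{N1} and Franke \cite{F}
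reduces this to an inequality for cohomological representations of Levi
sub-groups. With margin zero, such inequalities belong to the proofs of Zucker's
conjecture and its generalizations \cite{L,SS,LR,Sap}, from which we borrow the idea of
pairing roots by a Cartan involution. We compute the margin. The main point is to
transport the Vogan--Zuckerman parabolic \cite{VZ} to the self-adjoint cone of the
boundary component, where the margin becomes a sum over real roots. For regular
$\lambda$, the cohomology of $M$ itself is well understood \cite{F,LS,Sap}, but it
is the local statement that is needed for motives.

To prove presence of a weight, one must \emph{a priori} follow a class through the
spectral sequence of the stratification. We show that the extremal weight is
carried by an \emph{interior} class of an \emph{open} face of the Borel--Serre
boundary. Such a class extends by zero. This use of compact supports is
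suggested by \cite[Sect.~8]{W1}.

Here is the plan. Section~\ref{1} defines $\kappa$ and $\kappa^\flat$.
Section~\ref{2} proves the inequality for one cone (Proposition~\ref{2B}).
Section~\ref{3} describes the weights of the stalks in automorphic terms
(Proposition~\ref{3C}). Sections~\ref{4} and \ref{5} contain the two Main Theorems.
Section~\ref{6} deduces the criterion, and the consequences for motives.

\medskip\noindent
\textbf{Conventions}: $(G,\FX)$ are pure Shimura data. As in \cite{W1}, we assume that
$Z(G)^0$ is isogenous to the product of a $\BQ$-split torus and a torus of compact type.
The level $K$ is neat. The representation $V$ is absolutely irreducible, and defined
over a number field in $\BC$. The variation $\CV$ sits in degree zero, its Hodge
weight is $\omega$, and $\IC$ is its intermediate extension to $M^*$. A complex
$\CK$ of mixed Hodge modules \emph{has weight $n$} if
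$\Gr^W_{\omega+m+n}H^m\CK\ne0$ for some $m$, and \emph{avoids} it otherwise. The same
terms apply to graded mixed Hodge structures. We write $\CW$ for the absolute Weyl
group, and $\CW^P$ for the Kostant representatives of a standard parabolic $P$. Thus
$H^q(\fr n_P,V)=\bigoplus_{v\in\CW^P,\,\ell(v)=q}V_v$, where $V_v$ has highest weight
$v(\lambda+\rho)-\rho$.

\section{The root-theoretical set-up}
\label{1}

By a \emph{factor} we mean a $\BQ$-isotropic, $\BQ$-simple factor
$\Res_{F/\BQ}G_0$ of $G^{\mathrm{ad}}$, with $G_0$ absolutely simple. The field $F$
is totally real. Let $\Sigma$ be its set of real places; at each of them, $G_0$ is
non-compact of Hermitian type. Let $\Phi$ be the absolute root system of $G_0$, with an
invariant scalar product $(\;,\;)$. The weight $\lambda$ gives dominant weights
$\lambda_\sigma$ of $\Phi$, for $\sigma\in\Sigma$.

\begin{Def} \label{1A}
\emph{Type $A$} means $A_n$, $n\ge2$. Then $G_0$ is isogenous to a special unitary
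group over a division algebra $D$, whose center $E$ is a CM extension of $F$.
\emph{Type $C$} means $C_n$, $n\ge2$. Then $G_0$ is either split, in which case we put
$D:=F$, or isogenous to a unitary group over a totally indefinite quaternion division
algebra $D$. In both types, $\delta$ denotes the degree of $D$. In the remaining types
$A_1$, $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, put $\delta:=1$.
\end{Def}

\begin{Def} \label{1B}
(a) A \emph{frame} is a set $B$ of pairwise orthogonal positive roots, having $\delta$
elements if $\Phi$ is simply laced, and one element otherwise. In type $C$ with
$\delta=2$, this element is required to be short. Put
$H_B:=\sum_{\beta\in B}\beta^\vee$.

(b) A \emph{parallel family} is a family $\CB=(B_\sigma)_{\sigma\in\Sigma}$ of frames,
such that neither the length of $\beta$ nor the integer
$m:=\la\lambda_\sigma+\rho,\beta^\vee\ra$ depends on $\sigma$ or on
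$\beta\in B_\sigma$.

(c) For such a family, and $\beta\in B_\sigma$, put
\begin{align*}
\varepsilon_\sigma&:=\#\{\alpha\in\Phi : \la\alpha,H_{B_\sigma}\ra=2,\;
0<(\lambda_\sigma+\rho,\alpha)<(\lambda_\sigma+\rho,\beta)\}\;,\\
\nu_\sigma&:=\#\{\alpha\in\Phi : \la\alpha,H_{B_\sigma}\ra=2,\;\alpha<0\}\;.
\end{align*}

(d) In type $A$, write $\lambda_\sigma+\rho=(l_1>\ldots>l_{n+1})$, index the roots by
pairs $(a,a')$, and put $X_\sigma:=\{l_a:(a,a')\in B_\sigma\}$. Let $b=b(\CB)$ be the
largest integer such that every $X_\sigma$ is a disjoint union of \emph{segments}
$\{x,x+1,\ldots,x+b-1\}$. In the other types, put $b:=1$.
\end{Def}

\begin{Def} \label{1C}
(a) For a parallel family $\CB$, put
\[
c_0(\CB):=\sum_\sigma\la\lambda_\sigma,H_{B_\sigma}\ra\;,\qquad
c(\CB):=c_0(\CB)+\sum_\sigma\Bigl(\varepsilon_\sigma-\frac{\delta(b-1)}2\Bigr)\;.
\]
Define $\kappa$ as the minimum of $c(\CB)$ over all factors and all parallel families.
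It is $\infty$ if there is no such family.

(b) A factor is \emph{exceptional} if it has type $B_n$, $n\ge3$, and $\lambda_\sigma$
is orthogonal to a short root for some, but not all $\sigma$. Define $\kappa^\flat$ in the
same way as $\kappa$, using $c_0$ instead of $c$ on exceptional factors.

(c) Call $\lambda$ \emph{degenerate} if for some factor, there are frames $B_\sigma$,
$\sigma\in\Sigma$, whose roots all have the same length, and such that $\lambda_\sigma$
is orthogonal to $B_\sigma$ for every $\sigma$.
\end{Def}

These notions are invariant under diagram automorphisms, hence under replacing $V$ by
its dual.

\begin{Lem} \label{1D}
(a) We have $\varepsilon_\sigma+\nu_\sigma=q$, where $q=\delta(\delta-1)/2$ in type
$A$, $q=1$ for short roots in type $C$, $q=n-1$ for short roots in type $B_n$, and
$q=0$ otherwise.

(b) We have $c(\CB)\ge c_0(\CB)\ge0$. In particular, $0\le\kappa^\flat\le\kappa$.

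(c) The conditions ``$\kappa^\flat=0$'', ``$\kappa=0$'' and ``$\lambda$ is
degenerate'' are equivalent.
\end{Lem}

\begin{proof}
If $\beta$ is long, it is the only root $\alpha$ with $\la\alpha,\beta^\vee\ra=2$. If
$\beta$ is short, the other such roots form $q$ pairs $\beta\pm\gamma$, with
$\gamma\in\Phi$. Exactly one member of each pair has smaller scalar product with
$\lambda_\sigma+\rho$ than $\beta$ has, and $\varepsilon_\sigma$ counts the pairs consisting of
two positive roots. In type $A$, the roots with $\la\alpha,H_{B_\sigma}\ra=2$ are
indexed by $(x,x')\in X_\sigma^2$, with
$\la\lambda_\sigma+\rho,\alpha^\vee\ra=x-x'+m$. Therefore
\[
\varepsilon_\sigma=\#\{(x,x'):0<x'-x<m\}\;,\qquad \nu_\sigma=\#\{(x,x'):x'-x>m\}\;.
\]
The sets $X_\sigma$ and $X_\sigma-m$ are disjoint. This gives (a), and also $b\le m$. The
pairs lying in a common segment then show that $\varepsilon_\sigma\ge\delta(b-1)/2$, whence
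(b).

If $\kappa^\flat=0$, then $c_0(\CB)=0$ for some $\CB$, and $\lambda$ is degenerate.
Conversely, the roots orthogonal to $\lambda_\sigma$ are those of a standard Levi
sub-group. If they contain a frame, they contain one made of simple roots of the same
length. For a single root this is clear. In type $A$, the largest orthogonal sets in
$\prod A_{n_a-1}$ have $\sum\lfloor n_a/2\rfloor$ elements, and one of them consists of simple
roots. So a degenerate $\lambda$ admits a parallel family of simple roots with $m=1$ and $c_0=0$. It has
$\varepsilon_\sigma=0$, and hence $\kappa=0$.
\end{proof}

\begin{Ex} \label{1E}
(a) Suppose that there is a single factor, with $F=\BQ$ and $\delta=1$. Every positive
root is a parallel family, and $\varepsilon=0$ for simple roots. Hence
\[
\kappa^\flat=\kappa=\min_{\alpha\text{ simple}}\la\lambda,\alpha^\vee\ra\;.
\]
This covers Siegel varieties, unitary groups of isotropic Hermitian forms over imaginary
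quadratic fields, $SO(2,n)$ for $n\ge5$, and the types $E_6$ and $E_7$ over $\BQ$.

(b) For Hilbert--Blumenthal varieties and $\lambda=(k_\sigma)$, we find
$\kappa=\sum k_\sigma$ if all $k_\sigma$ are equal, and $\kappa=\infty$ otherwise
(cmp.\ \cite{W2}).
\end{Ex}

\section{Cohomological representations and self-adjoint cones}
\label{2}

We first recall the structure of rational parabolics, from \cite[Sect.~1--3]{BB} and
\cite[Chap.~III]{AMRT}.

The relative root system of a factor is of type $C$ or $BC$. Its positive roots are the
$e_a\pm e_{a'}$ $(a<a')$, the $2e_a$, and possibly the $e_a$. Let $h_a$ be the coroot of
$2e_a$. The standard maximal parabolic $Q_r$ is defined by the cocharacter
$H_r:=h_1+\ldots+h_r$. The boundary strata $S$ of $M^*$ belong to the proper
\emph{admissible} parabolics $Q$. Up to conjugation, these are obtained by choosing
some of the factors, and one $Q_r$ in each of them. Let $H_Q$ be the sum of the corresponding
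$H_r$. The Levi quotient $L$ of $Q$ is the almost direct product of a semi-simple
\emph{Hermitian part}, which uniformizes $S$, and a \emph{linear part} $L_\ell$,
containing the connected center. (In \cite{W1}, the latter is $C_1/W_1$.)

The standard parabolics of $L_\ell$ correspond to the parabolics $P\subset Q$ obtained by
cutting each of the sets $\{1,\ldots,r\}$ into intervals. Call these intervals the
\emph{blocks} of $P$. For a block $I$, put $h_I:=\sum_{a\in I}h_a$. It is conjugate to
$H_{|I|}$, and its eigenvalues on $\fr g$ lie in $[-2,2]$. Let $\fr u_I$ and $\fr u_I^-$ be the
eigenspaces for $2$ and $-2$. Then $\fr l_I:=[\fr u_I,\fr u_I^-]$ is an ideal of the Levi
algebra of $P$, contained in the linear part. Over $\BR$, all these objects decompose
according to $\sigma\in\Sigma$.

The space $\fr u_{I,\sigma}$ contains an irreducible self-adjoint homogeneous cone, whose
automorphism group has Lie algebra $\fr l_{I,\sigma}$, with center $\BR h_{I,\sigma}$. If
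$\varrho$ is the rank of the cone, then $h_{I,\sigma}$ is the sum of the coroots of
$\varrho$ orthogonal long roots. In types $A$ and $C$, the algebra $\fr l_I^{\der}$ is that
of $SL_{|I|}(D)$, and $\fr l^{\der}_{I,\sigma}$ equals $\fr{sl}_\varrho(\BC)$ and
$\fr{sl}_\varrho(\BR)$, respectively. In type $B_n$, $n\ge3$, the $F$-rank is two by the
Hasse--Minkowski theorem, and $\fr l^{\der}_{I,\sigma}=\fr{so}(1,2n-2)$ if $|I|=2$.

\begin{Lem} \label{2A}
We have $\varrho=|I|\,\delta$.
\end{Lem}

\begin{proof}
This is clear in types $A$, $C$ and $A_1$. In the other types, we must see that $H_1$ is the
coroot of the highest root, \emph{i.e.}, that parabolics of the type defined by this coroot
exist over $F$. They exist at the real places, where $G_0$ is non-compact Hermitian. They
exist at the finite places, since the vertex adjacent to the affine vertex is
distinguished in every $p$-adic index of these types \cite{T}. Now apply the Hasse
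principle for varieties of parabolics \cite{Ha}.
\end{proof}

Fix $I$ and $\sigma$, and drop them from the notation. Choose a point $e$ of the cone. Its
stabilizer $\fr k$ gives a Cartan decomposition $\fr l=\fr k\oplus\fr p$, and
\begin{equation}\label{cone}
\fr p\longrightarrow\fr u\;,\quad Y\longmapsto[Y,e]
\end{equation}
is an isomorphism of $\fr k$-modules. Let $v\in\CW^P$, and put
\[
\Lambda:=v(\lambda+\rho)\;,\qquad
N:=\#\{\alpha\in\Phi(\fr u):(\Lambda,\alpha)<0\}\;.
\]
Let $\pi$ be an irreducible unitary $(\fr l^{\der},\fr k)$-module with
$H^p(\fr l^{\der},\fr k;\pi\otimes V_v)\ne0$.

By \cite[Thm.~5.5, 5.6, 6.16]{VZ}, there are a Cartan sub-algebra $\fr t\oplus\fr a$ of
$\fr l$, with $\fr t$ maximal Abelian in $\fr k$ and $\fr a\subset\fr p$, and an element
$y\in\sqrt{-1}\,\fr t$, with centralizer $\fr z$ in $\fr l$, having the following properties.
Order the roots of $\fr l$ compatibly with the Cartan involution, and so that $y$ is
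dominant. Then the highest weight $\Lambda-\rho$ vanishes on $\fr a\cap\fr l^{\der}$ and on
the coroots of $\fr z$. The degree $p$ is at least the number of positive eigenvalues of
$y$ on $\fr p_\BC$. Finally, $\pi$ is tempered if and only if $\fr z\cap\fr p=\fr a$. We
identify this ordered Cartan sub-algebra with the standard one by an inner automorphism of
$\fr l_\BC$. This changes neither the elements $h_J$ nor the spaces $\fr u_J$, for any block
$J$.

\begin{Prop} \label{2B}
Assume that $\la\Lambda,h\ra\ge0$.

(a) There are a set $R\subset\Phi(\fr u)$ of pairwise orthogonal roots and a number $s>0$,
such that $h=\sum_{\beta\in R}\beta^\vee$, and $(\Lambda,\beta)=s$ for all $\beta\in R$.

(b) If $\Phi$ is simply laced, or if $\varrho=1$, then $R$ consists of $\varrho$ long
roots. Otherwise, $R$ contains a short root.

(c) The weight $v\lambda$ is orthogonal to the roots of $\fr z$.

(d) We have $p\ge N$. If $\pi$ is tempered, then
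\[
p-N\ge\#\{\alpha\in\Phi(\fr u):0<(\Lambda,\alpha)<s\}\;.
\]
\end{Prop}

\begin{proof}
(a): let $R$ be the set of roots in $\fr u$ that vanish on $\fr t$. By \eqref{cone}, their
root spaces span $[\fr a,e]_\BC$, which contains $e$, and $R$ is a basis of $\fr a^*$. The sum
of two elements of $R$ is not a root, as it takes the value $4$ on $h$. Neither is their
difference, as no root of $\fr l$ vanishes on $\fr t$. So $R$ is an orthogonal basis. Since
$h\in\fr a$ and $\la\beta,h\ra=2$, we get $h=\sum\beta^\vee$.

Both $\Lambda-\rho$ and $\rho$ vanish on $\fr a\cap\fr l^{\der}$, which is the orthogonal
complement of $h$ in $\fr a$. Hence $s=(\Lambda,\beta)$ does not depend on $\beta\in R$. It
is non-negative by assumption, and non-zero because $\Lambda$ is regular.

(b): compare the norms in the two expressions of $h$ as a sum of orthogonal coroots. One finds
that $R$ consists of long roots if and only if $|R|=\varrho$. If $\Phi$ is not simply
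laced, the above list gives $|R|=\dim\fr a=\lceil\varrho/2\rceil$.

(c): a simple root $\gamma$ of $\fr z$ is simple in $\Phi$, so that
$\la\Lambda,\gamma^\vee\ra=\la\rho,\gamma^\vee\ra=1$. In other words,
$\la\lambda+\rho,v^{-1}\gamma^\vee\ra=1$. This forces $v^{-1}\gamma$ to be simple, and
orthogonal to $\lambda$.

(d): by \eqref{cone}, $\fr u$ and $\fr p$ have the same weights under $\fr t$. Let
$\alpha\in\Phi(\fr u)$. With $\Lambda_{\fr t}$ the component of $\Lambda$ along $\fr t$, we have
$(\Lambda,\alpha)=s+(\Lambda_{\fr t},\alpha)$.

If $\alpha(y)>0$, then $\alpha$ agrees on $\fr t$ with a positive root $\gamma$ of $\fr l$.
As $\gamma$ vanishes on $h$, we get $(\Lambda_{\fr t},\alpha)=(\Lambda,\gamma)>0$. Thus
$(\Lambda,\alpha)>s$.

We claim that $(\Lambda,\alpha)>0$ if $\alpha(y)=0$. Let $\fr n_\Lambda$ be the sum of
the root spaces of $\fr g_{\sigma,\BC}$ that are positive for $\Lambda$ and do not lie in
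$\fr z_\BC$. By the proof of (c), the simple roots of $\fr z$ are simple for the chamber of
$\Lambda$. Therefore $\fr n_\Lambda$ is stable under $\fr z$. By (a), it contains $e$. It thus
contains $[\fr z\cap\fr p,e]$, which by \eqref{cone} spans the kernel of $y$ on
$\fr u_\BC$. This proves the claim.

So all roots counted by $N$ satisfy $\alpha(y)<0$. The eigenvalues of $y$ on $\fr p_\BC$ are
symmetric about $0$, hence at most $p$ roots of $\fr u$ satisfy $\alpha(y)<0$. This gives
$p\ge N$. If $\pi$ is tempered, then $\alpha(y)=0$ only for $\alpha\in R$. In that case, all
roots with $(\Lambda,\alpha)<s$ satisfy $\alpha(y)<0$, and the second inequality follows.
\end{proof}

\section{The stalks of the intersection complex}
\label{3}

This section assembles known results in the form we need. We work on a connected
component $\Gamma\backslash\FX^+$ of $M$. Fix a boundary stratum $S$, a rational boundary
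component $\FX_S$ above it, with parabolic $Q$, and a point $x\in S$. We take $Q$ to be standard.
Let $\Gamma_\ell\subset L_\ell(\BQ)$ be the arithmetic group induced by $\Gamma$. As local systems,
\begin{equation}\label{kostant}
\CH^n:=(R^nj_*\CV)_{|S}\;\cong\;\bigoplus_{w\in\CW^Q}H^{n-\ell(w)}(\Gamma_\ell,V_w)
\end{equation}
(\cite[(6.2)]{LR}; see also \cite[Sect.~7]{W1}). For $v\in\CW$, put
\[
u(v):=\la\rho-v(\lambda+\rho),H_Q\ra\;.
\]
Let $t>1$ be an integer, congruent to $1$ modulo a sufficiently divisible number. The element
$a:=H_Q(t)$ conjugates $\Gamma\cap Q$ into itself. It defines Looijenga's \emph{local Hecke
operator} \cite{L}, a finite endomorphism of the germ of $M^*$ at $x$ that fixes $S$. We get
endomorphisms $\varphi$ of the stalks of $Rj_*\CV$ and of $\IC$. On the summand of
\eqref{kostant} indexed by $w$, the operator $\varphi$ acts through $a^{-1}$, that is, by
$t^{u(w)}$.

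\begin{Thm}[{\cite{LR}}] \label{3A}
(a) The step $W_{\omega+u}$ of the weight filtration of $\CH^n$ is the sum of the terms
of \eqref{kostant} with $u(w)\le u$.

(b) If $\Gr^W_{\omega+u}H^n(\IC_x)\ne0$, then $t^u$ is an eigenvalue of $\varphi$ on
$H^n(\IC_x)$.
\end{Thm}

For (a), see \cite[Sect.~5, 6]{LR}, and the more precise results of \cite{HZ} and
\cite[Thm.~2.9]{BW}. The comparison of the two kinds of weights is extended to weighted complexes in
\cite{N2,Ni}. We recall how (b) follows from (a).

\begin{proof}[Proof of (b)]
Let $\FX'$ be a rational boundary component whose closure contains $\FX_S$. Denote by $Q'$ its
parabolic, and by $G'$ the simply connected cover of the Hermitian part of $Q'$. The element $a$ lies in
$Q'(\BQ)$, and its image in the Levi quotient is $H_{Q'}(t)\,a'$, with $a'\in G'(\BQ)$.

Consider admissible variations on finite covers of the stratum below $\FX'$, together with an
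endomorphism $\varphi$ of their space of flat sections over $\FX'$. Call such an object
\emph{standard} if it is pure, say of weight $\omega+u$, if its monodromy agrees on an arithmetic
group with an algebraic representation of $G'$, and if $\varphi=t^u(a')^{-1}$. Call it
\emph{good} if it is a successive extension of standard objects, after passing to a finite cover and to a
power of $a$. By Borel's density theorem, sub-quotients of standard objects are standard. Hence
good objects are stable under kernels, co-kernels and extensions.

By (a), the $R^nj_*\CV$ are good along every $\FX'$. Next, a polarizable complex variation on an
irreducible local system is unique up to a shift of the bigrading. So a standard object is a sum
of homogeneous variations for $G'$, tensored with constant ones. We may thus apply
\eqref{kostant} and (a) to $G'$. The cocharacter $H_{Q''}$ of a smaller component $\FX''$ is the sum
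of $H_{Q'}$ and of the cocharacter of $G'$ attached to $\FX''$. It follows that the higher direct
images of standard objects, and hence of good ones, are good along $\FX''$.

Order the strata $S_0=M,S_1,\ldots$ by decreasing dimension. Let $\CK_k$ be the total direct image to
$M^*$ of the restriction of $\IC$ to $S_0\cup\ldots\cup S_k$. Deligne's formula gives exact triangles
\[
\CK_k\longrightarrow\CK_{k-1}\longrightarrow
R(i_{S_k})_*\,\tau_{\ge\mathrm{codim}\,S_k}\,i_{S_k}^*\CK_{k-1}
\stackrel{[1]}{\longrightarrow}
\]
of complexes of Hodge modules, whose underlying triangles are compatible with $\varphi$. By induction on $k$, the
cohomology sheaves of $\CK_k$ are good along every $\FX'$. The last $\CK_k$ is $\IC$, and for
$\FX'=\FX_S$ we have $a'=1$.
\end{proof}

Now let $L'$ be a connected reductive $\BQ$-group, $\Gamma'$ a neat congruence sub-group, and $V'$
irreducible of highest weight $\mu$. For a standard parabolic $P$, denote by $\fr m_P$ the real
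Lie algebra of the common kernel of the rational characters of its Levi quotient. For $v\in\CW^P$, let
$\chi_v$ be the restriction of $v(\mu+\rho)$ to the part of the split center of the Levi that lies in
$(L')^{\der}$. Let $\tau$ be a dominant real weight of the relative root system. Denote by
$W^\tau H^\bullet(\Gamma',V')$ the \emph{weighted cohomology} \cite{GHM} in which the summand $V'_v$ of
$H^\bullet(\fr n_P,V')$ is \emph{retained} if and only if $\la\chi_v+\tau,\varpi\ra\ge0$ for all
fundamental coweights $\varpi$ of $P$.

\begin{Thm}[{\cite[Thm.~A]{N1}, \cite[Thm.~14, 16, 19]{F}}] \label{3B}
If $W^\tau H^n(\Gamma',V')$ is non-zero, then there are a standard parabolic $P$ (possibly $L'$), a
retained $v\in\CW^P$ for which $-\chi_v$ is dominant, and a discrete automorphic representation $\pi$ of
the Levi quotient of $P$, such that
\[
H^{n-\ell(v)}(\fr m_P,\fr k_P;\pi_\infty\otimes V'_v)\ne0\;.
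\]
\end{Thm}

Indeed, Nair identifies weighted cohomology with Franke's weighted $L^2$-cohomology, and the
displayed groups make up the $E_1$-term of Franke's spectral sequence. On a finite cover, the center of
$L'$ only contributes a compact torus as a direct factor. In the sequel we write $\pi$ for $\pi_\infty$.

\begin{Prop} \label{3C}
Assume that $\Gr^W_{\omega+u}H^n(\IC_x)\ne0$. Then there are a parabolic $P\subset Q$ as in
Section~\ref{2}, an element $v\in\CW^P$, and a discrete automorphic representation $\pi$ of the
corresponding Levi sub-group of $L_\ell$, such that
\begin{enumerate}
\item[(i)] $u=u(v)$,
\item[(ii)] $H^{n-\ell(v)}(\fr m_P,\fr k_P;\pi\otimes V_v)\ne0$, with $\fr m_P$ formed inside $L_\ell$,
\item[(iii)] for each block $I$, the number $\la v(\lambda+\rho),h_{I,\sigma}\ra$ is non-negative and
independent of $\sigma$.
\end{enumerate}
\end{Prop}

\begin{Proof}
\end{Proof}
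\begin{proof}
By \cite[Thm.~23.2]{GHM} (and the K\"unneth formula, if there are several factors), $\IC$ is the
direct image of the middle weighted complex on the reductive Borel--Serre compactification. This complex
retains $V_v$ if and only if $\la v(\lambda+\rho),H_k\ra\ge0$ for all $Q_k$ containing $P$. The fibre
over $x$ is the reductive Borel--Serre compactification for $\Gamma_\ell$. On it, the complex splits
according to $w\in\CW^Q$ \cite[Sect.~17, 22]{GHM}:
\[
H^n(\IC_x)=\bigoplus_w W^{\tau_w}H^{n-\ell(w)}(\Gamma_\ell,V_w)\;.
\]
Here $w$ is subject to $z:=\la w(\lambda+\rho),H_r\ra\ge0$ in each of the factors chosen for $Q$, and
$\varphi$ acts on the summand by $t^{u(w)}$. The relative roots of $L_\ell$ are the $e_a-e_{a'}$, and the
fundamental coweights are the $H_k-\frac krH_r$, for $k<r$. The truncation condition therefore says that
in each factor,
\[
\tau_w=\frac zr(e_1+\ldots+e_r)-z\,e_r\;.
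\]
This weight is dominant.

By Theorem~\ref{3A}~(b), a summand with $u(w)=u$ is non-zero. Theorem~\ref{3B} gives $P$, $\pi$, and an
element $v'$. Put $v:=v'w$ and $\Lambda:=v(\lambda+\rho)$. Then (i) and (ii) hold. Dominance of
$-\chi_{v'}$ means that within each factor, the slopes $\la\Lambda,h_I\ra/|I|$ increase weakly from one block to
the next. The first slope is non-negative, because $v$ is retained. Hence all of them are.

Finally, $h_{I,\sigma}-h_{I,\sigma'}$ is central in $\fr m_P$. It acts on $\pi$ by an imaginary scalar, and on
$V_v$ by a real one. By (ii), both are zero. As $\la\rho,h_{I,\sigma}\ra$ does not depend on $\sigma$, we
obtain (iii).
\end{proof}

\section{First Main Theorem: absence of weights}
\label{4}

\begin{MThm} \label{4MT}
(a) For all $x\in\partial M^*$ and all $n$, the Hodge weights of $H^n(\IC_x)$ are at most
$\omega+n-\kappa^\flat$.

(b) Both $\CC$ and $\partial H^\bullet$ avoid the weights $-\kappa^\flat+1,\ldots,\kappa^\flat$. If
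$\kappa^\flat=\infty$, they are zero.
\end{MThm}

For the exact bound in types $A$ and $C$, we need to compare the real places. The following is a
standard consequence of the classification of the discrete spectrum.

\begin{Lem} \label{4B}
In types $A$ and $C$, let $\bigotimes_\sigma\pi_\sigma$ be the archimedean component of a discrete automorphic
representation of $SL_{|I|}(D)$. Assume that all $\pi_\sigma$ are cohomological. Then there is a divisor $b$
of $\varrho$, independent of $\sigma$, such that $\pi_\sigma$ is tempered if and only if $b=1$. In type $A$, the
algebra $\fr z$ attached to each $\pi_\sigma$ has derived algebra $\fr{sl}_b(\BC)^{\varrho/b}$.
\end{Lem}

\begin{proof}
The product of a congruence sub-group of $SL_{|I|}(D)$ and an arithmetic sub-group of the center is a
congruence sub-group of $GL_{|I|}(D)$ \cite[Sect.~2.0]{D}. So our representation occurs in the restriction of the
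archimedean component of a discrete automorphic representation of $GL_{|I|}(D)$. As $D$ splits at infinity,
the latter component is also that of a discrete representation of $GL_\varrho$ \cite[Thm.~5.1]{Ba}. By
\cite{MW}, this is the Speh representation formed from $b$ copies of a unitary cuspidal representation of
$GL_{\varrho/b}$, for some $b$.

The real Langlands exponents at $\sigma$ are thus the numbers $\eta+\frac{b+1}2-k$, for $1\le k\le b$, where
$\eta$ runs through the exponents of a generic unitary representation. These satisfy $|\eta|<\frac12$
\cite{V}. On the other hand, up to center, $\fr z$ is a product of general linear algebras over $\BR$ or $\BC$, say of sizes $b_a$.
By \cite[Thm.~6.16]{VZ}, the exponents are the $\frac{b_a+1}2-k$, for $1\le k\le b_a$. They lie in
$\frac12\BZ$, so all $\eta$ are zero. Comparing the two lists, we get $b_a=b$ for all $a$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{4MT}]
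(a): take $P$, $v$ and $\pi$ as in Proposition~\ref{3C}, and put $\Lambda:=v(\lambda+\rho)$. We must show
that $n-u(v)\ge\kappa^\flat$.

By the K\"unneth formula, the components $\pi_{I,\sigma}$ of $\pi$ on the $\fr l^{\der}_{I,\sigma}$ have
cohomology in degrees $p_{I,\sigma}$ such that $\sum p_{I,\sigma}\le n-\ell(v)$. Proposition~\ref{2B} applies
to each of them, and provides $R_{I,\sigma}$, $N_{I,\sigma}$ and $s_I$. The number $s_I$ does not depend on
$\sigma$, since neither $\la\Lambda,h_{I,\sigma}\ra$ nor the norm of $h_{I,\sigma}$ does.

\emph{Step 1: separation of the blocks.} Let $\Psi$ be the set of positive roots of $G$ with
$(\Lambda,\alpha)<0$. It has $\ell(v)$ elements, with sum $\rho-v\rho$. Let $\Psi_k$ be the sub-set on which
$H_Q$ takes the value $k\in\{0,1,2\}$. Then
\begin{equation}\label{defect}
\ell(v)-u(v)=\la v\lambda,H_Q\ra+|\Psi_0|-|\Psi_2|\;.
\end{equation}
Let $\alpha\in\Psi_2$ be a root at the place $\sigma$. Either it is counted by one of the $N_{I,\sigma}$, or it takes
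the value $1$ on $h_I$ and on $h_J$, for two blocks $I<J$ of the same factor. In the second case, let $\theta$ be the
product of the reflections in the roots of $R_{J,\sigma}$. The root $\theta\alpha$ takes the value $1$ on $h_I$, the
value $-1$ on $h_J$, and vanishes on the other blocks. It is therefore positive. By Proposition~\ref{2B}~(a),
\[
(\Lambda,\theta\alpha)=(\Lambda,\alpha)-\sum_{\beta\in R_{J,\sigma}}\la\alpha,\beta^\vee\ra(\Lambda,\beta)
=(\Lambda,\alpha)-s_J<0\;.
\]
So $\theta\alpha\in\Psi_0$. The map $\alpha\mapsto\theta\alpha$ is injective, since $I$, $J$ and $\sigma$ can be read
off from $\theta\alpha$. We conclude from \eqref{defect} that
\[
n-u(v)\ge\sum_I\Delta_I\;,\qquad
\Delta_I:=\sum_\sigma\bigl(\la v\lambda,h_{I,\sigma}\ra+p_{I,\sigma}-N_{I,\sigma}\bigr)\;.
\]
There is at least one block, and $\kappa^\flat\ge0$. It suffices to prove that $\Delta_I\ge\kappa^\flat$ for each $I$.

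\emph{Step 2: a parallel family.} The roots in $v^{-1}R_{I,\sigma}$ are positive, as $s_I>0$. By
Lemma~\ref{2A} and Proposition~\ref{2B}~(b), we can choose frames $B_\sigma\subset v^{-1}R_{I,\sigma}$. They consist of
long roots if $\Phi$ is simply laced or $\varrho=1$, and we take a short root otherwise. They form a parallel
family $\CB$. Since $\lambda$ is dominant,
\begin{equation}\label{sub}
\la v\lambda,h_{I,\sigma}\ra\ge\la\lambda_\sigma,H_{B_\sigma}\ra\;.
\end{equation}
Together with $p_{I,\sigma}\ge N_{I,\sigma}$, this gives $\Delta_I\ge c_0(\CB)\ge0$. We are done if $\lambda$ is
degenerate, or if the factor is exceptional. We are also done if the frames are single long roots, as then $c=c_0$. Assume
from now on that none of these holds.

\emph{Step 3: all $\pi_{I,\sigma}$ are tempered.} Write $v^{-1}h_{I,\sigma}=H_{B_\sigma}+H'$. Reflecting in the
remaining roots of $v^{-1}R_{I,\sigma}$, we see that $H_{B_\sigma}-H'$ is conjugate to $h_{I,\sigma}$ as well. Hence
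$\la\alpha,H_{B_\sigma}\pm H'\ra\le2$ for every root $\alpha$. If $\la\alpha,H_{B_\sigma}\ra=2$, it follows that
$\la\alpha,H'\ra=0$, and $v\alpha\in\Phi(\fr u_{I,\sigma})$. So Proposition~\ref{2B}~(d) gives
$p_{I,\sigma}-N_{I,\sigma}\ge\varepsilon_\sigma$. With \eqref{sub}, we get $\Delta_I\ge c(\CB)$.

\emph{Step 4: some $\pi_{I,\sigma}$ is not tempered.} Suppose first that $\Phi$ is not simply laced. At such a place
$\sigma$, the algebra $\fr z$ has a root space not contained in $\fr k_\BC$. This root is short, in $\fr{sl}_\varrho(\BR)$ as well as in
$\fr{so}(1,2n-2)$. By Proposition~\ref{2B}~(c), $\lambda_\sigma$ is orthogonal to a short root. The same then holds at all
places: in type $C$ by Lemma~\ref{4B}, and in type $B_n$ because the factor is not exceptional. So $\lambda$ is
degenerate, a case we have excluded.

There remains type $A$, with $b\ge2$ in Lemma~\ref{4B}. At every place, the root system of $\fr z$ consists of $2\varrho/b$
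copies of $A_{b-1}$. Hence $\lambda_\sigma$ is orthogonal to
\[
\frac{2\varrho}b\Bigl\lfloor\frac b2\Bigr\rfloor\ge\frac23\,|I|\,\delta
\]
pairwise orthogonal roots. As $\lambda$ is not degenerate, we have $|I|=1$, and $B_\sigma=v^{-1}R_{I,\sigma}$. The weight
$\Lambda$ takes the value $1$ on the simple coroots of $\fr z$. So $X_\sigma$ is a disjoint union of segments of length $b$, and
$b\le b(\CB)$. The element $y$ has $\delta(\delta-b)/2$ positive eigenvalues on $\fr p_\BC$, and
$N_{I,\sigma}=\nu_\sigma$. By Lemma~\ref{1D}~(a),
\[
p_{I,\sigma}-N_{I,\sigma}\ge\frac{\delta(\delta-b)}2-\nu_\sigma=\varepsilon_\sigma-\frac{\delta(b-1)}2\;.
\]
Again $\Delta_I\ge c(\CB)$. This proves (a).

(b): upper bounds for weights can be checked on stalks \cite[Sect.~4.5, 4.6]{Sai}. So $i^*\IC$ has weights at most
$-\kappa^\flat$. Applying this to the dual of $V$, we see that $i^!\IC[1]$ has weights at least $\kappa^\flat+1$. Both
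bounds are preserved by the cohomology of the projective variety $\partial M^*$. Now use the exact triangle
$i^*\IC\to\CC\to i^!\IC[1]\to i^*\IC[1]$.
\end{proof}

\begin{Rem} \label{4C}
For an exceptional factor, the only obstacle to replacing $c_0$ by $c$ is a possible cohomological
automorphic representation of a form of $\mathrm{Spin}(1,2n-2)$ over $F$, tempered at one real place but not at another. Arthur's
conjectures predict that there is none. We neither prove nor use this.
\end{Rem}

\section{Second Main Theorem: presence of weights}
\label{5}

Consider the following hypothesis.
\begin{enumerate}
\item[(sc)] If some factor has type $A$ and $\delta\ge2$, then $G^{\der}$ is simply connected.
\end{enumerate}

\begin{MThm} \label{5MT}
Assume {\rm(sc)}, and let $\CB$ be a parallel family. For all sufficiently small $K$, the weights $-c(\CB)$ and
$c(\CB)+1$ occur in $\partial H^\bullet$, and in $\CC$. In particular, this holds for $-\kappa$ and $\kappa+1$ if
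$\kappa$ is finite.
\end{MThm}

\begin{Cons} \label{5A}
Put $r:=2$ if $\CB$ consists of short roots and $\delta=1$, and $r:=1$ otherwise. Let $Q$ be the maximal parabolic of $G$
given by $Q_r$ in the factor of $\CB$. By Lemma~\ref{2A}, each $H_{B_\sigma}$ is conjugate to $H_{r,\sigma}$. There is thus an
element $w\in\CW^Q$ with $wH_{B_\sigma}=H_{r,\sigma}$ for all $\sigma$. With $q$ as in Lemma~\ref{1D} and $b=b(\CB)$, put
\[
p:=|\Sigma|\,\bigl(q-\tfrac12\delta(b-1)\bigr)\;.
\]
In formula \eqref{defect} for $w$, the set $\Psi_0$ is empty, and $|\Psi_2|=\sum\nu_\sigma$. Therefore
\begin{equation}\label{cost}
\ell(w)+p-u(w)=c(\CB)\;.
\end{equation}
\end{Cons}

The symmetric space of $L^{\der}$ is the product of a linear and a Hermitian factor. Let $d$ be the complex dimension of
the latter.

\begin{Lem} \label{5B}
For some congruence sub-group $\Gamma_{\der}$ of $L^{\der}(\BQ)$, there is a non-zero cuspidal harmonic form with values
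in $V_w$, of degree $p$ along the linear factor, and of degree $d$ along the Hermitian factor.
\end{Lem}

\begin{proof}
Suppose first that we are not in type $A$ with $\delta\ge2$. At each $\sigma$, the linear factor is then a hyperbolic space of
dimension $2q$ (a point if $q=0$). So $L^{\der}(\BR)$ has a discrete series representation with cohomology in $V_w$, in
bidegree $(p,d)$. Some such representation occurs in the discrete spectrum of a congruence sub-group \cite{Cl}, and it is cuspidal because
it is tempered \cite{Wa}.

In the remaining case, (sc) shows that $L^{\der}$ is the product of $\Res_{E/\BQ}SL_1(D)$ and of a group to which the preceding
argument applies. The first group is anisotropic. We need an automorphic representation of it with cohomology in degree
$\delta(\delta-b)/2$ at each place.

Put $f:=\delta/b$. On $SL_\delta(\BC)$, the coefficient system at $\sigma$ is $V_\mu\otimes\overline{V}{}_\mu^{\,*}$, where
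$\mu+\rho$ is the set $X_\sigma$, up to translation. Thus $\mu$ is constant on $f$ consecutive blocks of size $b$. By
\cite{E,VZ}, there are characters $\chi_{\sigma,k}(z)=(z/|z|)^{n_{\sigma,k}}$ of $\BC^*$, for $1\le k\le f$, such that
the representation $J_\sigma$ unitarily induced from the character $\bigotimes_k\chi_{\sigma,k}\circ\det$ of $GL_b(\BC)^f$ has cohomology
with these coefficients in degree $\delta(\delta-b)/2$.

Let $T$ be the set of places of $E$ at which $D$ ramifies. They are split over $F$, since $D$ has an involution of the second kind.
By the Grunwald--Wang theorem, there is a totally real cyclic extension $F'/F$ of degree $f$, with local degree $f$ below $T$.
Put $E':=EF'$. This is a CM field, so its totally positive units have finite index among all units. Hence it has a unitary Hecke
character $\chi$, whose components above $\sigma$ are the $\chi_{\sigma,k}$. Twisting by a character of finite order, we may
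assume that above each place of $T$, the component of $\chi$ has trivial stabilizer in $\mathrm{Gal}(E'/E)$.

The automorphic induction of $\chi$ to $GL_f$ over $E$ is then cuspidal, and supercuspidal at $T$ \cite{AC,He}. The Speh
representation of $GL_\delta$ formed from $b$ copies of it has archimedean components $J_\sigma$. Its components at $T$ are
Zelevinsky duals of discrete series. Their characters therefore do not vanish identically on the regular elliptic set, so they are
$D$-compatible. By \cite[Thm.~5.1]{Ba}, the Speh representation comes from an automorphic representation of $D^*$ with the same archimedean components.
Restrict its automorphic forms to $SL_1(D)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{5MT}]
Up to isogeny, the connected center of $L$ is the product of $Z(G)^0$, of a torus of compact type, and of the image of
$\Res_{F/\BQ}\mathbb{G}_m$ under $H_r$. Since $\CB$ is parallel, the last torus acts on $V_w$ by a power of the norm. So an
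arithmetic sub-group $\Gamma_Z$ of the center acts trivially. We may take $\Gamma_Z$ and $\Gamma_{\der}$ to be neat. The product $\Gamma_Z\Gamma_{\der}$ is a congruence
sub-group of $L(\BQ)$ \cite[Sect.~2.0]{D}. For small $K$, it thus contains the image $\Gamma_L$ of $\Gamma\cap Q$.

Pull back the form of Lemma~\ref{5B} to the locally symmetric space of $\Gamma_L$. Cuspidal cohomology injects into interior
cohomology \cite{Bo}, so we get a non-zero interior class. The face $e(Q)$ of the Borel--Serre compactification fibres over this
space, with compact nilmanifolds as fibres, and the direct image of $\CV$ is $\bigoplus_{w'}V_{w'}[-\ell(w')]$. We obtain a
non-zero class
\[
\xi\in\mathrm{Im}\bigl(H^n_c(e(Q),\CV)\longrightarrow H^n(e(Q),\CV)\bigr)\;,\qquad n:=\ell(w)+p+d\;.
\]
As $Q$ is maximal, $e(Q)$ is open in the Borel--Serre boundary, whose cohomology is $\partial H^\bullet$. Hence $\xi$ lies in
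the image of the restriction
\[
\partial H^n\longrightarrow H^n\bigl(S,(Rj_*\CV)_{|S}\bigr)=H^n(e(Q),\CV)\;,
\]
where $S$ is the stratum attached to $Q$ (for the equality, see \cite[Sect.~6]{W1}). This is a morphism of mixed Hodge structures.

The Leray filtration of its target is a filtration by mixed Hodge structures. On a finite cover, the space of $\Gamma_L$ is the product of
its linear and Hermitian parts, and $V_w$ is an exterior tensor product. So the Leray spectral sequence degenerates. By construction, $\xi$ gives a
non-zero interior class in the graded piece $H^d(S,\CH^{n-d})$, lying in the summand of \eqref{kostant} indexed by $w$.

Put $\omega':=\omega+u(w)$. By Theorem~\ref{3A}~(a), this class belongs to the sub-structure $H^d(S,W_{\omega'}\CH^{n-d})$, and
it maps to a non-zero interior class of $H^d(S,\Gr^W_{\omega'}\CH^{n-d})$. Interior cohomology of the smooth variety $S$, with
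coefficients in a pure variation, is pure. Thus a sub-quotient of $\partial H^n$ contains a non-zero Hodge structure of weight
$\omega'+d$. By \eqref{cost},
\[
\omega'+d=\omega+n-c(\CB)\;.
\]
So the weight $-c(\CB)$ occurs in $\partial H^\bullet$. The same holds for the dual of $V$, and Poincar\'e duality gives the
weight $c(\CB)+1$.

Finally, $\CC$ is a successive extension of pure complexes of the weights that it has, and the cohomology of a projective
variety preserves purity. Every weight of $\partial H^\bullet$ is therefore a weight of $\CC$.
\end{proof}

\section{Consequences for interior cohomology and motives}
\label{6}

\begin{Cor} \label{6A}
(a) If $\lambda$ is not degenerate, for instance if it is regular, then $\CC$ avoids the weights $0$ and $1$ at every neat level.
Moreover, intersection cohomology of $M^*$ maps isomorphically onto interior cohomology $H^\bullet_!(M,\CV)$.

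(b) Under {\rm(sc)}, the following are equivalent: $\lambda$ is not degenerate; $\CC$ avoids the weights $0$ and $1$ at all neat levels;
$\partial H^\bullet$ avoids them at all neat levels.

(c) Under {\rm(sc)}, the following are equivalent: there is no parallel family; $j_!\CV=Rj_*\CV$ at all neat levels;
$\partial H^\bullet=0$ at all neat levels.
\end{Cor}

\begin{proof}
Everything except the second sentence of (a) follows from Lemma~\ref{1D}~(c) and Main Theorems~\ref{4MT} and \ref{5MT}. If
$\kappa^\flat\ge1$, then the restriction $H^n(M^*,\IC)\to H^n(\partial M^*,i^*\IC)$ vanishes for reasons of weight. So $H^n_c(M,\CV)$
surjects onto $H^n(M^*,\IC)$. Dually, $H^n(M^*,\IC)$ injects into $H^n(M,\CV)$.
\end{proof}

Now let $(G,\FX)$ be of PEL type, and consider $M$ over its reflex field. Ancona \cite{An} lifts $\CV[-\omega]$ to a relative Chow
motive $\widetilde\CV$ over $M$.

\begin{Thm} \label{6B}
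Assume that $\lambda$ is not degenerate, for instance regular.

(a) The motive $i^*j_*\widetilde\CV$ is without weights $-\kappa^\flat+1,\ldots,\kappa^\flat$ for the motivic weight structure. In
particular, it is without weights $0$ and $1$.

(b) The intersection motive of \cite{W5}, and its dual the interior motive, are defined. The former is a Chow motive over the reflex field.
It realizes to $H^\bullet_!(M,\CV)$, and it is functorial in the motive of $M$ with coefficients in $\widetilde\CV$.

(c) The motivic Hecke algebra of \cite{C2} acts on it, by correspondences modulo rational equivalence. Every idempotent in the image
of the Hecke algebra in $\mathrm{End}\,H^\bullet_!(M,\CV)$ cuts out a Grothendieck motive.
\end{Thm}

\begin{proof}
(a): the motive $i^*j_*\widetilde\CV$ is of Abelian type \cite[Sect.~5]{W5}, and for such motives, absence of weights is detected by
the $\ell$-adic realization \cite[Thm.~4.4]{W6}. Both the $\ell$-adic and the Hodge realization factor through the derived category
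of perverse Nori motives, compatibly with the six operations. On that category, both are $t$-exact, conservative, and preserve
weights \cite{IM,Tu}. So the two realizations have the same weights, and Main Theorem~\ref{4MT} applies.

(b): given (a), this is \cite[Thm.~3.4, 3.5, Cor.~3.10]{W5}, together with Corollary~\ref{6A}~(a).

(c): given (b), the action is that of \cite[Thm.~6.5]{C2}. It realizes onto the image of the Hecke algebra. Any lift of an idempotent is
idempotent modulo homological equivalence.
\end{proof}

\begin{Rem} \label{6C}
A Chow motive realizing to intersection cohomology is constructed in \cite{W7} without any hypothesis on weights, together with lifts of
the individual Hecke operators. What weight avoidance adds is the functoriality in (b), hence the algebra action in (c), and the
identification with interior cohomology. Theorem~\ref{6B} applies to Siegel varieties of every genus $g$, for
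$k_1>\ldots>k_g>0$. By Example~\ref{1E} and Main Theorem~\ref{5MT}, the interval in (a) is then optimal, and the middle weights do
occur for all other $\lambda$, at small level.
\end{Rem}

\begin{Ex} \label{6D}
For Hilbert--Siegel varieties of genus $g$, write $\lambda_\sigma=(k_{1,\sigma}\ge\ldots\ge k_{g,\sigma})$. The middle weights occur at
small level if and only if either $k_{g,\sigma}=0$ for all $\sigma$, or each $\lambda_\sigma$ has two equal entries.

For $g=2$, this agrees with Theorem~2 of the introduction of \cite{C1}, except when $k_{1,\sigma}=k_{2,\sigma}=k_\sigma$ for all $\sigma$
and the $k_\sigma$ are not all equal. That theorem asserts avoidance in this case, whereas we find presence. Here is the class. For the
Siegel parabolic, $H^{|\Sigma|}(\fr n,V)$ contains the representation
\[
\bigotimes_\sigma\mathrm{Sym}^{2k_\sigma+2}\otimes{\det}^{-k_\sigma-2}
\]
of $\Res_{F/\BQ}GL_2$. The scalars act on it by the norm to the power $-2$, whatever the $k_\sigma$. So the central units act trivially, and
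Hilbert cusp forms of weight $(2k_\sigma+4)_\sigma$ contribute to $H^{|\Sigma|}(\Gamma_\ell,\,\cdot\,)$. The resulting classes have degree
$2|\Sigma|$ and Hodge weight $\omega+2|\Sigma|$. The avoidance of the middle weights for regular $\lambda$, which is the main application
in \cite{C1}, is confirmed by Corollary~\ref{6A}.
\end{Ex}

\end{document}
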